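# Spectrum-independent consequences of one-parameter no-scale supergravity models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the moduli and dilaton versions of one-parameter no-scale supergravity without specifying the matter between the supersymmetry scale and the unification scale. From the one-loop renormalization-group equations we derive bounds on $\tan\beta$ that hold for any number, representations and masses of additional vector-like multiplets, provided the gauge couplings unify without crossing at $g_U\le1$. Let $Q_0$ be the mean top-squark mass. In the dilaton scenario with $m^2_{H_u}(Q_0)\le0$, the sign of $\mu$ is fixed, $\tan\beta<2$ for $Q_0$ between 1 and 100 TeV, and $\tan\beta<\sqrt3$ between 100 and 1000 TeV. In the moduli scenario $\tan\beta>3.1$ for $Q_0$ between $10^6$ and $10^8$ GeV, and $\tan\beta>2.5$ from there to $10^{16}$ GeV. With a stated allowance for matching corrections, the measured Higgs-boson mass then separates the scenarios for all such spectra at once. Top-squarks below (above) about 1000 TeV rule out the dilaton (moduli) scenario.

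## 1 Introduction

A supergravity model becomes very predictive when all its soft terms, including the Higgs bilinear $B$, are proportional to the gaugino mass. Electroweak breaking then determines both $\mu$ and $\tan\beta$. Lopez, Nanopoulos and Zichichi [1] analyzed two string-inspired cases:

- moduli scenario [2]:
$$m_0=A=B=0;\tag{1}$$
- dilaton scenario [3]:
$$m_0=\tfrac1{\sqrt3}m_{1/2},\qquad A=-m_{1/2},\qquad B=\tfrac2{\sqrt3}m_{1/2}.\tag{2}$$

They found $\tan\beta\approx1.4$ in the dilaton case and $\tan\beta>5$ in the moduli case, so that a Higgs-mass measurement could choose between the two. Their calculation was numerical. It assumed weak-scale superpartners and one particular set of intermediate-scale particles, introduced to achieve unification at the string scale.

Other studies also fix the particle content.

- With the content of the minimal model (MSSM), Eq. (2) gives a light Higgs boson [4] and is regarded as ruled out [5]. It also has charge- and color-breaking minima [6]. Viable MSSM dilaton spectra have been obtained by leaving $B$ or $\tan\beta$ free [5,7]. Extra matter with a lower string scale changes the phenomenology considerably [8].
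- Eq. (1) survives in no-scale $\mathcal F$-$SU(5)$, where a scan gives $m_{\tilde g}\lesssim7.5$ TeV for one set of vector-like multiplets [9]. Gluino bounds for other given sets, with $\tan\beta$ as an input, appear in Ref. [10].
- The idea of combining the electroweak-breaking condition with the Higgs mass to locate a heavy spectrum was applied to the MSSM in Refs. [11,12].

String models generally contain extra matter whose details are unknown, and this matter changes the running of every soft term. The results above therefore leave two questions open. Can some intermediate spectrum rescue Eq. (2) at accessible masses? Can some spectrum push the superpartners of Eq. (1) arbitrarily high? We answer both in the negative for a broad class of models. To our knowledge these are the first bounds on the two scenarios that are uniform in the intermediate spectrum. The method rests on a simple fact: each new threshold increases a beta function, so the inverse gauge couplings are concave in the logarithm of the scale.

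Section 2 defines the models and derives the inequalities that follow from concavity. Section 3 proves the bounds on $\tan\beta$. Section 4 compares them with the Higgs mass, and Section 5 lists our conclusions and their limitations.

## 2 Parameter space and spectrum

### 2.1 The models

Let $Q_0=(m_{Q_3}m_{U_3})^{1/2}$. We assume the following.

1. Above $Q_0$ the theory is the MSSM plus any vector-like chiral multiplets with negligible Yukawa couplings. Their masses may lie anywhere between $Q_0$ and $M_U$.
2. The gauge couplings obey $g_3\ge g_2\ge g_1$ and meet at $M_U$, with $g_U\le1$ and $2\times10^{16}\le M_U/{\rm GeV}\le2\times10^{18}$. The Yukawa couplings remain finite. Eq. (1) or (2) holds at $M_U$.
3. We use one-loop running and minimize the tree-level potential at $Q_0$, neglecting $M_Z^2$ against the soft masses.

We drop the bottom and tau Yukawa couplings for $\tan\beta\le10$, where their squares are a few percent of the top one at most. Larger $\tan\beta$ matters only in the dilaton scenario, and there we restore them.

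Set $m_{1/2}=1$, $t=\tan\beta$, $s=\ln(Q^2/Q_0^2)$ and $L=\ln(M_U^2/Q_0^2)$. Integrals without limits run over $0\le s\le L$. Define
$$a_i(s)=\frac1{x_i(s)}=\frac{g_i^2}{16\pi^2},\qquad \kappa=x_i(L)\ge\kappa_0=16\pi^2,\qquad Y=\frac{y_t^2}{16\pi^2}.$$
An $x_i$ without argument means $x_i(0)$. The running gaugino masses are $r_i=\kappa a_i$. With $c=(\frac{13}{15},3,\frac{16}3)$ and $d=(\frac35,3,0)$, put
$$\gamma=\sum c_ia_i,\quad G=\sum c_ia_ir_i,\quad K=\sum c_ia_ir_i^2,\quad H=\sum d_ia_ir_i,\quad J=\sum d_ia_ir_i^2 .$$
Let $\hat A=-A_t$ and $\Sigma=m_{Q_3}^2+m_{U_3}^2+m_{H_u}^2$. The hypercharge trace vanishes for universal masses. In the conventions of Ref. [13], which also fix the relative signs in Eq. (2),
$$\begin{aligned}
Y'&=Y(6Y-\gamma), & \hat A'&=6Y\hat A-G, & \Sigma'&=6Y(\Sigma+\hat A^2)-2K,\\
B'&=H-3Y\hat A, & (m^2_{H_d})'&=-J, & (m^2_{H_u})'&=3Y(\Sigma+\hat A^2)-J .
\end{aligned}\tag{3}$$
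At $s=L$ the values $(\hat A_0,\Sigma_0,B_0,m_0^2)$ are $(1,1,2/\sqrt3,1/3)$ in the dilaton scenario. All four vanish in the moduli scenario.

### 2.2 The soft terms at $Q_0$

Eqs. (3) are known to be solvable by quadratures [14,15]. We write the solution in a form suited to estimates. Define
$$\Gamma(s)=\int_0^s\gamma,\qquad p=6Y(0)e^{-\Gamma},\qquad P(s)=\int_0^sp,\qquad \rho=P(L),\qquad w=1-P,$$
$$u(s)=\hat A_0+\int_s^LG,\qquad z(s)=\Sigma_0+2\int_s^LK .$$
Differentiation verifies that
$$Y=\frac p{6w},\qquad \hat A=u-\frac1w\int_s^Lpu,\qquad \Sigma=z-\frac1w\int_s^Lp\,(z+u^2)+\Big(\frac1w\int_s^Lpu\Big)^2.\tag{4}$$
A finite Yukawa coupling requires $\rho<1$.

Let $h=\int H$, $j=\int J$, $e=\int PG$ and $E=\int pu=\hat A_0\rho+e$. At $Q_0$,
$$B=B_0-h+\tfrac12E,\qquad m^2\equiv m_{H_d}^2=m_0^2+j,\tag{5}$$
$$\Delta\equiv m^2_{H_d}-m^2_{H_u}=\tfrac12\Big[\int p\,(z+u^2)-E^2\Big].\tag{6}$$
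The Cauchy–Schwarz inequality $\int pu^2\ge E^2/\rho$ gives
$$\Delta\ge\tfrac12\Sigma_0\rho+\int PK+\frac{1-\rho}{2\rho}E^2>0 .\tag{7}$$

The minimization conditions are
$$\mu^2+m^2_{H_d}=|B\mu|\,t,\qquad \mu^2+m^2_{H_u}=|B\mu|/t .\tag{8}$$
Since $\Delta>0$, they require $t>1$ and $B\ne0$. Eliminating $\mu$,
$$\Phi(\Delta)\equiv(t^2-1)B^2\big[\Delta-(1-t^{-2})m^2\big]-\Delta^2=0 .\tag{9}$$

### 2.3 Inequalities valid for every spectrum

- *Gauge couplings.* Each $x_i(s)$ is concave and piecewise linear. It lies above its chord and below the MSSM line:
$$x_i+(\kappa-x_i)\frac sL\le x_i(s)\le x_i-b_is,\qquad b=(\tfrac{33}5,1,-3).\tag{10}$$
The left inequality gives
$$\int a_ir_i\le\frac L{x_i},\qquad \int a_i\le L\,\frac{\ln(x_i/\kappa_0)}{x_i-\kappa_0}.\tag{11}$$
The right one gives
$$\kappa\le x_1-\tfrac{33}5L,\qquad h\ge\frac{3\kappa L}{x_2(x_2-L)},\qquad \gamma\ge\gamma_-\equiv\frac{16/3}{x_3+3L}+\frac3{x_2}+\frac{13/15}{x_1}.\tag{12}$$

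- *Gaugino masses.* For every $i$ and $s$,
$$\int_s^La_ir_i^2\le\tfrac12\,[1+r_i(s)]\int_s^La_ir_i .\tag{13}$$
To see this, put $\nu=\frac12[1/x_i(s)+1/\kappa]$ and write $x$ for the running $x_i$. We must show that $\int_s^Lx^{-2}(x^{-1}-\nu)\le0$. The integrand is non-positive wherever $x$ is at least as large as both its end values. Removing that interval leaves one on which $x$ is strictly monotonic between the same end values. There the integrand equals $d\Psi/dx$, where
$$\Psi=-\tfrac12\big[x^{-1}-x_i(s)^{-1}\big]\big[x^{-1}-\kappa^{-1}\big]\ge0$$
vanishes at both ends. The remaining integral is $-\int\Psi\,d(1/x')$. It is non-positive because concavity makes $1/x'$ non-decreasing.

  In particular,
$$j\le\tfrac12h\,(1+\kappa/x_2).\tag{14}$$

- *Top Yukawa coupling.* The function $1/\gamma$ is concave and increasing in the $x_i(s)$, hence concave in $s$. With $\gamma_0=\gamma(0)$ and $\theta=1-\frac5{46}\kappa_0\gamma_0$, it follows that $\gamma\le\gamma_0/(1-\theta s/L)$. Let $y$ be the Standard Model top Yukawa coupling at $Q_0$ and $\bar Y=y^2/16\pi^2$, so that $Y(0)=(1+t^{-2})\bar Y$. Integrating $p$,
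$$\rho_0\le\frac{\rho}{1+t^{-2}}\le\rho_1,\tag{15}$$
$$\rho_0=\frac{6\bar Y}{\gamma_0+\theta/L}\Big[1-(1-\theta)^{1+\gamma_0L/\theta}\Big],\qquad \rho_1=6\bar Y\,\frac{1-e^{-\gamma_-L}}{\gamma_-}.$$

- *Mixed integrals.* Because $pe^{\gamma_-s}$ is non-increasing, $P/\rho\ge(1-e^{-\gamma_-s})/(1-e^{-\gamma_-L})$. The ordering of the couplings gives $G\ge\frac{23}9H$ and $K\ge\frac{23}9J$. The functions $P$, $H$ and $J$ all increase with $s$, so Chebyshev's integral inequality yields
$$e\ge C\rho h,\qquad \int PK\ge C\rho j,\qquad C=\frac{23}9\Big[\frac1{1-e^{-\gamma_-L}}-\frac1{\gamma_-L}\Big].\tag{16}$$

### 2.4 Inputs

Table 1 lists the Standard Model couplings for $M_t=172.4$ GeV and $m_h=125.1$ GeV. The columns at $10^5$ and $10^8$ GeV are from Ref. [16]. The others are interpolated between its entries using the Standard Model beta functions. The quartic coupling is normalized by $V\supset\lambda|\phi|^4$.

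**Table 1.** Running couplings.

| $Q_0$/GeV | $10^3$ | $10^4$ | $10^5$ | $10^6$ | $10^7$ | $10^8$ |
|---|---|---|---|---|---|---|
| $x_1$ | 722 | 703 | 684 | 665 | 646 | 627 |
| $x_2$ | 387 | 401 | 416 | 430 | 444 | 458 |
| $x_3$ | 142 | 175 | 208 | 241 | 274 | 306 |
| $y$ | 0.850 | 0.772 | 0.712 | 0.663 | 0.623 | 0.589 |
| $\lambda$ | 0.097 | 0.070 | 0.050 | 0.035 | 0.024 | 0.015 |

To allow for experimental errors and matching corrections, we let each $x_i$ vary by 1% and $y$ by 2%, always in the unfavorable direction.

Table 2 gives the resulting constants for each decade of $Q_0$. The entries $\rho_0$ and $C$ are lower bounds, attained at the top of the decade and the smallest $M_U$. The other entries are upper bounds from Eqs. (11), (12) and (14), attained at the bottom of the decade and maximized over $M_U$. They bound $h$, the dilaton value of $m^2$, and the combinations
$$W=R+u(0),\qquad R=\max(1,\kappa/x_3),\qquad D=\int\sum d_ia_i ,$$
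where $u(0)\le1+\gamma_0L$ in the dilaton scenario.

**Table 2.** Constants valid for all intermediate spectra.

| window | I | II | III | IV | V |
|---|---|---|---|---|---|
| $\log_{10}(Q_0/{\rm GeV})$ | 3–4 | 4–5 | 5–6 | 6–7 | 7–8 |
| $\rho_0$ | 0.45 | 0.41 | 0.36 | 0.32 | 0.28 |
| $C$ | 1.55 | 1.52 | 1.49 | 1.46 | 1.44 |
| $h_+$ | 0.612 | 0.555 | 0.501 | | |
| $m_+^2$ | 0.854 | 0.806 | 0.760 | | |
| $W$ | 6.20 | 5.21 | 4.51 | | |
| $D$ | | | | 0.73 | 0.66 |

## 3 $\tan\beta$

### 3.1 Dilaton scenario

Suppose the breaking is radiative in the usual sense, $m^2_{H_u}(Q_0)\le0$, that is, $\Delta\ge m^2$. We show that $B>0$ and
$$\tan\beta<2\quad(10^3\le Q_0/{\rm GeV}\le10^5),\qquad \tan\beta<\sqrt3\quad(10^5\le Q_0/{\rm GeV}\le10^6).\tag{17}$$

The function $\Phi$ of Eq. (9) is a concave quadratic in $\Delta$. It takes the same value $m^2[(1-t^{-2})B^2-m^2]$ at $\Delta=m^2$ and at $\Delta=(t^2-1)B^2-m^2$. Hence Eq. (9) has no solution with $\Delta\ge m^2$ if both
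$$(1-t^{-2})B^2>m^2,\tag{18}$$
$$(t^2-1)B^2-m^2-\Delta\ge0 .\tag{19}$$
We verify both conditions for every $t$ that violates Eq. (17).

- *First condition.* Eqs. (5) and (16) give
$$B\ge B_-\equiv\frac2{\sqrt3}+\frac\rho2-h_+\Big(1-\frac{C\rho}2\Big)>0 .\tag{20}$$
The vacuum fixes the sign of $B\mu$, so this also fixes the sign of $\mu$.

  Since $B_-$ increases with $\rho$, we may insert $\rho=\rho_0(1+t^{-2})$. Then $(1-t^{-2})B_-^2$ is log-concave in $t^{-2}$, and only the ends of the range need checking. At $t=\infty$ it exceeds $0.96,\ 0.95,\ 0.93$ in windows I, II, III. At $t=2,\ 2,\ \sqrt3$ it exceeds $0.89,\ 0.86,\ 0.767$. Each value is above the corresponding $m_+^2$, which proves Eq. (18).

- *Second condition.* Since $r_i\le r_3\le R$, Eq. (13) gives $z\le1+(1+R)(u-1)$. Also $(u-1)[u(0)-u]\ge0$. Inserting both into Eq. (6),
$$\Delta\le E+\tfrac12W(E-\rho)-\tfrac12E^2 .$$
Furthermore $B\ge b_0+E/2$, with $b_0=2/\sqrt3-h_+>0$. If $t^2-1\ge n$, minimizing over $E$ shows that the left side of Eq. (19) is at least
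$$nb_0^2-m_+^2+\tfrac12W\rho-\frac{(1+W/2-nb_0)^2}{n+2}.\tag{21}$$
For $t\ge2$ take $n=3$ and $\rho=\rho_0$. Expression (21) then exceeds $0.20,\ 0.68,\ 0.99$ in the three windows. For $\sqrt3\le t\le2$ in window III take $n=2$ and $\rho=\frac54\rho_0$, and it exceeds $0.16$.

This proves Eq. (17) when only the top Yukawa coupling is kept. Two points remain.

- *Large $\tan\beta$.* We now exclude $t\ge10$ with the bottom and tau couplings included, whatever their size. We assume that the analogues $\Sigma_b,\Sigma_\tau$ of $\Sigma$ stay non-negative along the flow.

  Let $v_f(s)=\int_s^LY_f\hat A_f$. Define $u_b$ and $u_\tau$ like $u$, with $c$ replaced by $(\frac7{15},3,\frac{16}3)$ and $(\frac95,3,0)$. The ordering of the couplings gives $\frac{22}{23}u\le u_b\le u$ and $0<u_\tau\le u$. Applying the second formula of Eq. (4) to each trilinear term,
$$6v_t=\langle u-v_b\rangle_t,\qquad 6v_b=\langle u_b-v_t-v_\tau\rangle_b,\qquad 4v_\tau=\langle u_\tau-3v_b\rangle_\tau .\tag{22}$$
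Here $\langle F\rangle_f=w_f^{-1}\int_s^Lp_fF$, with $w_f=\exp(-n_f\int_0^sY_f)$, $p_f=-w_f'$ and $n_f=6,6,4$. Each average has positive weight with total below one.

  Put $N_f=\sup|v_f|/u$. Since $u$ decreases with $s$,
$$6N_t\le1+N_b,\qquad 6N_b\le1+N_t+N_\tau,\qquad 4N_\tau\le1+3N_b,$$
so $(N_t,N_b,N_\tau)\le(13,17,28)/61$. Thus $U\equiv u_b-v_t-v_\tau>0$ and $v_b\ge0$. Returning to Eq. (22) we get $0\le v_t\le u/6$ and $-\frac34N_bu\le v_\tau\le u/4$. Therefore $U\ge0.53u$ and $N_b\le\frac4{21}$. For every $s$,
$$v_b(0)=\tfrac16\int_0^sp_bU+w_b(s)\,v_b(s)\ge0.46\,v_b(s).$$

  Now $B=B_0-h+3v_t(0)+3v_b(0)+v_\tau(0)$. The bottom coupling increases $p_t$, so $p_t\ge p$. Hence
$$B\ge B_0-h+\tfrac12\int pu+\big(1.38-\tfrac12-\tfrac34\big)\max v_b ,$$
and Eq. (20) survives. Also $m^2_{H_d}\le m_+^2$, so Eq. (18) survives.

  By Eq. (8), $|\mu|$ is a root of $f(\xi)=\xi^2-tB\xi+m^2_{H_d}$, and $m^2_{H_u}\le0$ implies $|\mu|\ge B/t$. Eq. (18) says that $f(B/t)<0$. So $|\mu|$ is the larger root, $|\mu|\ge tB/2$, and
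$$-m^2_{H_u}\ge\tfrac14(t^2-2)B^2>22 .$$
On the other hand, Eq. (4) holds with $u$ replaced by $u-v_b$ and $z$ by a smaller function. It gives $-m^2_{H_u}\le\frac12[z(0)+u(0)^2]<15$, because $z(0)\le1+W^2/4$ and $u(0)\le4.32$. This is a contradiction.

- *The sign of $m^2_{H_u}$.* For $Q_0\le10^5$ GeV, Eqs. (3) make $m^2_{H_u}$ negative automatically. From Eqs. (7) and (16),
$$\Delta-m^2\ge\tfrac12\rho+\tfrac12\rho(1-\rho)(1+Ch)^2-\tfrac13-(1-C\rho)j ,$$
where we may take $C=1.52$ and $0.41\le\rho\le1$. The right side is concave in $\rho$ and positive at $\rho=1$, so it suffices to check $\rho=0.41$.

  Eq. (12) gives $h\ge0.42\,\kappa/x_2>0.15$, and then Eq. (14) gives $j\le h/2+h^2/0.84$. The right side is therefore at least $-0.008+0.179h-0.170h^2$. This is positive throughout $0.15\le h\le0.62$.

### 3.2 Moduli scenario

Here we need no assumption on the sign of $m^2_{H_u}$. We show that
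$$\tan\beta>3.1\quad(10^6\le Q_0/{\rm GeV}\le10^8),\qquad \tan\beta>2.5\quad(10^8\le Q_0/{\rm GeV}\le10^{16}).\tag{23}$$
Suppose that $t$ violates these bounds, so that Eqs. (3) apply. Now $B=e/2-h$ and $m^2=j$. We treat the two signs of $B$ in turn.

- *Negative $B$.* The first of Eqs. (8) gives $t\ge2m/|B|$. Eq. (16) gives $|B|\le h(1-C\rho/2)$, and Cauchy–Schwarz gives $h^2\le Dj$. Therefore
$$t\ge\frac2{\sqrt D\,(1-C\rho/2)} .\tag{24}$$
If $t\le3.1$ then $\rho\ge1.104\rho_0$. The right side then exceeds $3.15$ in windows IV and V, a contradiction.

  Above $10^8$ GeV we have $L\le47.44$ and $x_1\ge x_2\ge453.4$. Hence $D\le0.61$, and Eq. (24) gives $t>2.5$ for any $\rho$.

- *Positive $B$.* Eq. (9) implies $t^2-1\ge\Delta/B^2$. Since $G^2\le K\gamma$, Cauchy–Schwarz gives $e^2\le\rho\,\Gamma(L)\int PK$, which we insert in Eq. (7). If $h\ge\omega\int G$, then $B\le\frac12e(1-2\omega/\rho)$, so $\rho>2\omega$. Together these give
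$$t^2\ge1+\Pi(\rho),\qquad \Pi(\rho)=\frac{\rho\,[\,4/\Gamma(L)+2(1-\rho)\,]}{(\rho-2\omega)^2}.\tag{25}$$
The function $\Pi$ is decreasing, and $\rho\le\min[1,\rho_1(1+t^{-2})]$. Starting from $\rho\le1$, each lower bound on $t$ thus produces another.

  In windows IV and V, Eqs. (11) and (15) give $\Gamma(L)\le2.33$ and $\rho_1\le0.575$. Moreover $\int G\le\frac{16}3L/x_3+\frac{29}{27}h$, so Eq. (12) allows $\omega=0.11$. The successive bounds are
$$t^2\ge3.82,\quad7.43,\quad9.41,\quad9.9,$$
and the last exceeds $3.1^2$.

  Between $10^8$ and $10^{16}$ GeV, $y$ decreases, $x_3$ increases, and $x_2<590$. The ordering of the couplings lets us replace $\gamma_-$ by $25/(3\cdot590)$. Then $\Gamma(L)\le1.80$ and $\rho_1\le0.48$. With $\omega=0$ the successive bounds are $t^2\ge3.22,\ 5.7,\ 6.4$, and the last exceeds $2.5^2$.

This proves Eq. (23).

## 4 Experimental predictions

### 4.1 The Higgs boson

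The quartic coupling obeys the matching condition [12]
$$\lambda(Q_0)=\tfrac18\big(g_2^2+\tfrac35g_1^2\big)\cos^22\beta+\frac{3y^4}{16\pi^2}\,\tilde X\Big(1-\frac{\tilde X}{12}\Big)+\epsilon,\qquad \tilde X=\frac{(A_t-\mu\cot\beta)^2}{Q_0^2}.\tag{26}$$
The mixing term never exceeds $9y^4/16\pi^2$. It is non-negative for $\tilde X\le12$, which we assume in the moduli scenario.

The remainder $\epsilon$ contains the electroweak thresholds, the effect of unequal top-squark masses, higher orders, and the error on the $\lambda$ of Table 1. The natural size of the electroweak terms is $g_2^4/16\pi^2\approx10^{-3}$. The error on $\lambda$ is $0.0024$ at $10^5$ GeV and $0.0041$ at $10^8$ GeV [16]. We adopt $|\epsilon|<0.006$. This is an allowance and not a derived bound.

- *Dilaton scenario.* Eq. (17) gives $\cos^22\beta<0.36$ in windows I and II, and $\cos^22\beta<0.25$ in window III. Even with maximal mixing, the first two terms of Eq. (26) fall short of the measured $\lambda$. The shortfall is smallest at the top of each window, where it is about $0.026$, $0.012$ and $0.008$. The whole range from 1 TeV to $10^6$ GeV is excluded, leaving
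$$Q_0>10^6\ {\rm GeV}.\tag{27}$$

- *Moduli scenario.* In windows IV and V, Eq. (23) gives $\cos^22\beta>0.658$. At $10^6$ GeV the tree term alone exceeds $0.0419$, against $\lambda\simeq0.035$, and the excess grows with $Q_0$. Above $10^8$ GeV the tree term exceeds $0.030$, while $\lambda<0.016$. The whole range from $10^6$ to $10^{16}$ GeV is excluded, leaving
$$Q_0<10^6\ {\rm GeV}.\tag{28}$$

Widening the allowance to $|\epsilon|<0.011$ weakens each limit by at most a factor of about three.

### 4.2 Superpartners

Eq. (27) also keeps the gauginos heavy. Eqs. (4)–(6) give $Q_0^2\le\frac12(m_{Q_3}^2+m_{U_3}^2)\le\frac13+\int K$. The lightest gaugino mass is $M_1=\kappa/x_1$. Using $a_i\le a_3$ and the chord in Eq. (10),
$$\frac{Q_0^2}{M_1^2}\le\frac{x_1^2}{\kappa^2}\Big[\frac13+\frac{23L\,(x_3+\kappa)}{5x_3^2}\Big]<40\qquad(Q_0\ge10^6\ {\rm GeV}).$$
All gaugino masses in the dilaton scenario therefore exceed 150 TeV. Finding a gaugino or the top-squarks at the LHC, or at a 100 TeV collider, would rule out this scenario for every spectrum considered here.

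In the moduli scenario, Eq. (28) bounds the top-squark masses without any appeal to naturalness or dark matter.

## 5 Conclusions

Ref. [1] showed, for one intermediate spectrum and light superpartners, that the dilaton and moduli scenarios predict different Higgs masses. We have shown that a separation persists over an infinite class of spectra and many decades in the supersymmetry scale. With the Higgs mass known, it becomes a separation in the top-squark mass:

| | $10^3<Q_0/{\rm GeV}<10^6$ | $10^6<Q_0/{\rm GeV}<10^{16}$ |
|---|---|---|
| moduli | not excluded | excluded ($\tan\beta$ too large) |
| dilaton | excluded ($\tan\beta$ too small) | not excluded |

The limitations are as follows.

- Eqs. (17) and (23) are statements about one-loop running and tree-level minimization. We have not bounded higher-order corrections. The mass limits also depend on the allowance for $\epsilon$.
- In the dilaton scenario we have not excluded solutions with $m^2_{H_u}>0$ when $Q_0>10^5$ GeV or $\tan\beta>10$. The opposite sign of $B$ in Eq. (2) is a different model and is not covered.
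- Large additional Yukawa couplings and two-step unification, as in $\mathcal F$-$SU(5)$, lie outside our assumptions. For a specified model, a dedicated calculation such as Ref. [9] gives a much narrower mass range than Eq. (28).
- We have not shown that a given spectrum has a solution in the ranges left open.

Within these limits, a string construction that fixes $m_{1/2}$ through the no-scale mechanism can be tested before its exotic spectrum is known in detail: the top-squark mass must fall on the correct side of about 1000 TeV.
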